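\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:one-sided}}
\newtheorem*{introB}{Theorem~\ref{thm:classification}}
\newtheorem*{introC}{Theorem~\ref{thm:isomorphisms}}
\newtheorem*{introD}{Theorem~\ref{thm:exponents}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fgr}[1]{[#1\mkern1.5mu]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eqr}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
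\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Belinskaya's theorem for \(\LL^{p}\) full groups of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We classify the \(\LL^{p}\) full groups of free ergodic measure-preserving flows up to abstract
  isomorphism, for all \(0<p<\infty\).  Two such groups are isomorphic if and only if their
  exponents agree and, after rescaling, one flow is a time change of the other whose clock
  satisfies an explicit deviation bound.  For \(p\ge 1\) the bound forces conjugacy, and \(p=1\) is
  Slutsky's analogue of Belinskaya's theorem.  In this range we also determine every isomorphism.
  For \(p<1\) we obtain a scale of pairwise distinct equivalence relations between flip Kakutani
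  equivalence and conjugacy up to rescaling.

  The main tool is a comparison criterion that turns an inclusion of \(\LL^{p}\) full groups into a
  pointwise inequality between the orbit metrics.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The full group of a measure-preserving action is formed by the measure-preserving transformations
that move points along its orbits.  By Dye's theorem~\cite{Dye}, this group does not distinguish one
ergodic transformation from another.  Finer invariants appear when the distance traveled is required
to have a finite moment.  Let \(\F\) be a free measure-preserving flow on a standard probability
space \((X,\mu)\), written \((x,r)\mapsto x+r\).  An element \(T\) of its full group \(\fgr{\F}\) has
the form \(Tx=x+\rho_{T}(x)\), and for \(0<p<\infty\) the \emph{\(\LL^{p}\) full group} is
\[\fgr{\F}_{p}=\Bigl\{T\in\fgr{\F}:\int_{X}\abs{\rho_{T}}^{p}\,d\mu<\infty\Bigr\}.\]
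The case \(p=1\) is due to Le Ma\^{\i}tre~\cite{LM} for transformations and to Le Ma\^{\i}tre and
Slutsky~\cite{LMS} for flows.  Exponents \(p<1\) were studied, for transformations, by Carderi,
Joseph, Le Ma\^{\i}tre, and Tessera~\cite{CJLT}.

At \(p=1\) there is rigidity.  Belinskaya~\cite{Bel} proved that ergodic transformations with the
same orbits and an integrable cocycle are flip conjugate, and as a result the \(\LL^{1}\) full group
is a complete invariant of flip conjugacy~\cite{LM}.  Slutsky recently obtained the corresponding
statements for flows.  For \(\alpha\in\R^{*}=\R\setminus\{0\}\), let \(\F\circ m_{\alpha}\) be the
rescaled flow \((x,r)\mapsto x+\alpha r\).  If free ergodic flows \(\F\) and \(\F'\) have the same
orbits and the time maps of \(\F'\) lie in \(\fgr{\F}_{1}\), then \(\F'\) is conjugate to some
\(\F\circ m_{\alpha}\)~\cite[Thm.~3.1]{Slu}.  The same conclusion holds if \(\fgr{\F}_{1}\) and
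\(\fgr{\F'}_{1}\) are abstractly isomorphic~\cite[Thm.~3.3]{Slu}.

Below \(p=1\), the known results mostly show flexibility.  Belinskaya's theorem fails for
\(\LL^{p}\) cocycles~\cite{CJLT}, and Correia and Petrakos~\cite{CP} showed that all rank-one
transformations are \(\LL^{p}\) orbit equivalent.  For \(p<1/2\), Correia~\cite{Cor} showed that
\(\LL^{p}\) orbit equivalence does not even imply Kakutani equivalence.  As is pointed out
in~\cite[Sec.~2.2]{CJLT}, however, having conjugate \(\LL^{p}\) full groups is a priori a stronger
condition.

We determine what the group \(\fgr{\F}_{p}\) remembers for every \(p\).  For \(u\in\LL^{1}(X,\mu)\),
put \(S_{r}u(x)=\int_{0}^{r}u(x+s)\,ds\).  A \emph{density} is a positive Borel function \(w\) with
\(\int w\,d\mu=1\).  The \emph{time change} \(\F_{w}\) is the flow that takes time \(S_{r}w(x)\) to
travel from \(x\) to \(x+r\); it preserves the measure \(\mu_{w}=w\mu\).  We say that \(w\) and
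\(\F_{w}\) have \emph{order \(p\)} if
\begin{equation}
  \label{eq:order}
  \int_{0}^{\infty}r^{p-2}\,\norm{S_{r}w-r}_{1}\,dr<\infty .
\end{equation}
Convergence at \(0\) is automatic.  For \(p<1\), the condition asks that the two clocks drift apart
by somewhat less than \(r^{1-p}\) in time \(r\).  For \(p\ge1\), \emph{the only time change of order
\(p\) is \(\F\) itself} (Lemma~\ref{lem:order}).

Our first result is one-sided.  We identify a flow with its group of time maps.

\begin{introA}
  Let \(0<p<\infty\), and let \(\F\) and \(\F'=(T_{t})_{t\in\R}\) be free ergodic
  measure-preserving flows on \((X,\mu)\), each contained in the full group of the other.  Suppose
  that for some \(b\in\LL^{p}\) the function \(\rho_{T_{t}}+b\circ T_{t}-b\) is integrable for every
  \(t\).  Then \(\F'\) is conjugate to a time change of order \(p\) of \(\F\circ m_{\alpha}\) for
  some \(\alpha\in\R^{*}\).  Such a function \(b\) exists whenever
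  \(\fgr{\F'}_{p}\le\fgr{\F}_{p}\).
\end{introA}

Taking \(p=1\) and \(b=0\) gives~\cite[Thm.~3.1]{Slu}.  Condition~\eqref{eq:order} is also
sufficient for the groups to be isomorphic, which leads to our main theorem.

\begin{introB}
  Let \(\F_{1}\) and \(\F_{2}\) be free ergodic measure-preserving flows, and let
  \(0<p,q<\infty\).  The groups \(\fgr{\F_{1}}_{p}\) and \(\fgr{\F_{2}}_{q}\) are abstractly
  isomorphic if and only if \(p=q\) and \(\F_{2}\) is conjugate to a time change of order \(p\) of
  \(\F_{1}\circ m_{\alpha}\) for some \(\alpha\in\R^{*}\).
\end{introB}

The case \(p=q=1\) is~\cite[Thm.~3.3]{Slu}, and the case \(p=q>1\) can also be deduced
from~\cite{Slu}.  Recall that two flows are flip Kakutani equivalent if one is conjugate to a time
change of a rescaling of the other (see~\cite{ORW} for background).  By the theorem,
\(\fgr{\F}_{p}\) determines the flip Kakutani class of \(\F\), however small \(p\) is.

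For \(p\ge1\), including \(p=1\), we strengthen the conclusion from the existence of a conjugacy to a
description of all isomorphisms.  Let \(\Sim(\F)\) be the group of those \(Q\in\Aut(X,\mu)\) that
conjugate some rescaling of \(\F\) to \(\F\).

\begin{introC}
  Let \(1\le p<\infty\), and let \(\F_{1}\) and \(\F_{2}\) be free ergodic measure-preserving flows.
  Every isomorphism \(\fgr{\F_{1}}_{p}\to\fgr{\F_{2}}_{p}\) has the form
  \(T\mapsto VQTQ^{-1}V^{-1}\), where \(V\in\fgr{\F_{2}}_{p}\) and \(Q\) conjugates some
  \(\F_{1}\circ m_{\alpha}\) to \(\F_{2}\).  Moreover,
  \(\Out(\fgr{\F_{1}}_{p})\cong\Sim(\F_{1})/\F_{1}\).
\end{introC}

This may be compared with the description of the normalizer of a topological full group by Giordano,
Putnam, and Skau~\cite{GPS}.  Finally, different exponents in \((0,1]\) give different invariants.

\begin{introD}
  For free ergodic measure-preserving flows \(\F_{1}\) and \(\F_{2}\), the set of \(p\) with
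  \(\fgr{\F_{1}}_{p}\cong\fgr{\F_{2}}_{p}\) is either \((0,\infty)\) or an initial segment of
  \((0,1)\).  Every initial segment of \((0,1)\) occurs for a pair in which \(\F_{2}\) is a time
  change of \(\F_{1}\).
\end{introD}

The examples in this last theorem rely on a rigidity theorem of Lindenstrauss and Wei~\cite{LW},
which is not used elsewhere in the paper.

The argument of~\cite{Slu} uses only the integrability of the time maps.  The flexibility results
above indicate that for \(p<1\) one has to use more of the group.  The comparison criterion of
Section~\ref{sec:comparison} does so by testing an inclusion of full groups on all involutions.  It
shows that the orbit cocycle is Lipschitz up to an \(\LL^{p}\) error at each endpoint.
Section~\ref{sec:time-changes} relates such errors to condition~\eqref{eq:order}, and
Sections~\ref{sec:belinskaya} and~\ref{sec:exponents} contain the proofs of the theorems.

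Several ideas are borrowed.  Building a conjugacy from the relative measure of two commensurate
half-orbits is Katznelson's method; see~\cite[Appendix~A]{CJLT} and, for flows,
\cite[Thm.~10.9]{LMS} and~\cite{Slu}.  Our use of Fremlin's reconstruction theorem
follows~\cite{LM,LMS}.  Lemma~\ref{lem:lipschitz} is an equivariant form of McShane's extension
formula~\cite{McS}.  The link between fluctuations of a stationary random measure on the line and
its \(\LL^{p}\) transport cost, \(p<1\), was studied by Huesmann~\cite{Hue} under assumptions on the
variance, and transport by dyadic scales goes back to Ajtai, Koml\'os, and Tusn\'ady~\cite{AKT}.

\section{A comparison criterion}
\label{sec:comparison}

All flows are Borel actions of \(\R\) that preserve a probability measure.  We discard invariant null
sets when convenient and identify transformations that agree almost everywhere.  Lebesgue measure is
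denoted by \(\lambda\), and \(\1[P]\) equals \(1\) or \(0\) according to whether \(P\) holds.

Fix a free flow \(\F\) on \((X,\mu)\), with orbit equivalence relation \(\eqr\).  Its orbit metric is
given by \(d(x,x+r)=\abs{r}\), with \(d=\infty\) outside \(\eqr\).  Let \(M\) be the image of
\(\mu\otimes\lambda\) under \((x,r)\mapsto(x,x+r)\).  This is a \(\sigma\)-finite measure on
\(X\times X\), invariant under exchanging the coordinates.

By an \emph{involution} we mean any \(U\in\fgr{\F}\) with \(U^{2}=\mathrm{id}\).  If \(r\ne0\), then
by freeness every set of positive measure has a subset \(B\) of positive measure that is disjoint
from \(B+r\), and exchanging \(B\) with \(B+r\) defines an involution.  For a symmetric Borel
function \(k:\eqr\to[0,\infty]\) and an involution \(U\), put
\[k(U)=\int_{\supp U}k(x,Ux)\,d\mu(x).\]

The model for what follows is a finite graph.  The vertices of a maximal matching meet every edge, so
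a graph without large matchings has a small vertex cover.  In the weighted version, whose exact form
is the K\H{o}nig--Egerv\'ary theorem, a bound on the weights of all matchings lets one dominate the
edge weights by sums of vertex weights.  Involutions play the role of matchings.

\begin{lemma}
  \label{lem:cover}
  Let \(k:\eqr\to[0,\infty]\) be symmetric and Borel, and suppose that \(k(U)\le K<\infty\) for all
  involutions \(U\).  Then there is a nonnegative \(f\in\LL^{1}(X,\mu)\) such that
  \(k(x,y)\le f(x)+f(y)\) for \(M\)-almost every \((x,y)\).
\end{lemma}

\begin{proof}
  Say that \(W\subseteq X\) \emph{covers} a symmetric Borel set \(E\subseteq\eqr\) if \(M\)-almost
  every pair in \(E\) has a coordinate in \(W\).  If \(W\) does not cover \(E\), Fubini's theorem
  gives \(r\ne0\) and a positive measure set of points \(x\) with \(x,x+r\notin W\) and
  \((x,x+r)\in E\).  Hence there is a nontrivial involution \(U\), supported outside \(W\), with
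  \((x,Ux)\in E\) on its support.  A maximal family of such involutions with disjoint supports is
  countable.  Its product is an involution \(U\) with the same two properties, and
  \(W\cup\supp U\) covers \(E\).

  For \(j\ge0\), let \(E_{j}=\{k\ge2^{j}\}\), and let \(c_{j}\) be the infimum of the measures of
  sets covering \(E_{j}\).  Fix \(n\) and apply the previous paragraph to
  \(E_{n},E_{n-1},\dots,E_{0}\) in turn, taking for \(W\) the union of the supports already used.
  The product \(U\) of the resulting involutions is an involution, and
  \(\{x\in\supp U:k(x,Ux)\ge2^{j}\}\) covers \(E_{j}\) for each \(j\le n\).  Since
  \(\sum_{j\ge0}2^{j}\1[s\ge2^{j}]\le2s\) for \(s\ge0\),
  \[\sum_{j=0}^{n}2^{j}c_{j}\le2k(U)\le2K.\]
  As \(n\) is arbitrary, \(\sum_{j}2^{j}c_{j}<\infty\).  Choose covers \(W_{j}\) of \(E_{j}\) with
  \(\mu(W_{j})\le c_{j}+4^{-j}\).  Then \(f=1+\sum_{j}2^{j+1}\1_{W_{j}}\) is integrable.  For almost
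  every pair and all \(j\), the inequality \(k(x,y)\ge2^{j}\) implies \(f(x)+f(y)\ge2^{j+1}\), and
  the lemma follows.
\end{proof}

The criterion itself assumes no uniform bound.

\begin{corollary}
  \label{cor:comparison}
  Let \(k:\eqr\to[0,\infty]\) and \(\ell:\eqr\to[1,\infty)\) be symmetric and Borel.  Suppose that
  \(k(U)<\infty\) for every involution \(U\) with \(\ell(U)<\infty\).  Then there are a constant
  \(C\) and a nonnegative \(f\in\LL^{1}(X,\mu)\) such that
  \[k(x,y)\le C\ell(x,y)+f(x)+f(y)\quad\text{for \(M\)-almost every \((x,y)\).}\]
\end{corollary}

\begin{proof}
  We claim that for some \(\delta>0\) the inequality \(\ell(U)\le\delta\) implies \(k(U)\le2\).
  Otherwise, choose involutions \(U_{1},U_{2},\dots\) with supports \(A_{1},A_{2},\dots\) such that
  \(k(U_{n})>2\) and \(\ell(U_{n})\le\delta_{n}\).  Here \(\delta_{n}\le2^{-n}\) is chosen
  inductively so that
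  \[\int_{A\cap A_{i}}k(x,U_{i}x)\,d\mu(x)\le2^{-n}
    \quad\text{whenever \(i<n\) and \(\mu(A)\le2\delta_{n}\),}\]
  which is possible because \(k(U_{i})<\infty\).  As \(\ell\ge1\), we have
  \(\mu(A_{n})\le\delta_{n}\).  The sets
  \[B_{i}=A_{i}\setminus\bigcup_{n>i}(A_{n}\cup U_{i}A_{n})\]
  are pairwise disjoint, \(B_{i}\) is \(U_{i}\)-invariant, and
  \(\int_{B_{i}}k(x,U_{i}x)\,d\mu\ge1\).  The involution \(U\) that equals \(U_{i}\) on each
  \(B_{i}\) and is the identity elsewhere has \(\ell(U)\le1\) and \(k(U)=\infty\).  This
  contradiction proves the claim.

  Since \(\mu\) is atomless, the support of an involution \(U\) with \(\ell(U)<\infty\) splits into
  at most \(1+\ell(U)/\delta\) invariant pieces, each contributing at most \(\delta\) to
  \(\ell(U)\).  Therefore \(k(U)\le2+C\ell(U)\), where \(C=2/\delta\).  Given an arbitrary
  involution \(U\), apply this to its restriction to the invariant set
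  \[\{x:k(x,Ux)>C\ell(x,Ux)\text{ and }\ell(x,Ux)\le n\}\]
  and let \(n\to\infty\).  We find that \(k_{0}=\max(k-C\ell,0)\) satisfies \(k_{0}(U)\le2\).  Now
  apply Lemma~\ref{lem:cover} to \(k_{0}\).
\end{proof}

\section{Time changes of order \texorpdfstring{\(p\)}{p}}
\label{sec:time-changes}

From now on, \(\F\) is free and ergodic.  A \emph{cocycle} over \(\F\) is a Borel function
\(\kappa:\R\times X\to\R\) such that, for all \(r\) and \(s\),
\[\kappa(r+s,x)=\kappa(r,x)+\kappa(s,x+r)\quad\text{for almost every \(x\).}\]
We abbreviate \(\kappa(r,\cdot)\) to \(\kappa(r)\).  Examples are \(Su:(r,x)\mapsto S_{r}u(x)\) and
the coboundaries \(\partial b(r,x)=b(x+r)-b(x)\).  Equality of cocycles means equality for almost
every \((r,x)\).  It then holds almost everywhere for each fixed \(r\), because the times for which
it holds form a conull subgroup of \(\R\).

We will use Wiener's maximal inequalities~\cite{Wie}: the operator
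\[\psi\mapsto\psi^{*},\qquad\psi^{*}(x)=\sup_{R>0}\frac{1}{2R}\int_{-R}^{R}\abs{\psi(x+s)}\,ds,\]
is of weak type \((1,1)\) and is bounded on \(\LL^{q}\) for \(1<q\le\infty\).  We also record the
identity
\begin{equation}
  \label{eq:min}
  \int_{0}^{\infty}r^{p-2}\min(s,r)\,dr=\frac{s^{p}}{p(1-p)}\qquad(s\ge0,\ 0<p<1).
\end{equation}

\begin{lemma}
  \label{lem:order}
  Let \(w\) be a density of order \(p\), and put \(N(r)=\norm{S_{r}w-r}_{1}\).  If \(p\ge1\), then
  \(w=1\) almost everywhere.  If \(p\le1\), then \(s^{p-1}N(s)\) is bounded for \(s>0\), and
  \(\sum_{n\ge0}2^{n(p-1)}N(2^{n})<\infty\).
\end{lemma}

\begin{proof}
  The cocycle identity gives \(N(s)\le N(r)+N(r+s)\).  If \(p\ge1\) and \(s>0\), the right-hand side
  is integrable over \([1,\infty)\) against the infinite measure \(dr/r\), so \(N(s)=0\).  As
  \(s^{-1}S_{s}w\to w\) in \(\LL^{1}\) when \(s\to0\), we get \(w=1\).  If \(p\le1\), integrating
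  the same inequality over \(r\in[s,2s]\) gives
  \[s^{p-1}N(s)\le s^{p-2}\int_{s}^{3s}N(r)\,dr\le9\int_{s}^{3s}r^{p-2}N(r)\,dr.\]
  Both assertions follow, since no point lies in more than two of the intervals
  \([2^{n},3\cdot2^{n}]\).
\end{proof}

The next three lemmas improve a cocycle by adding the coboundary of an \(\LL^{p}\) function.

\begin{lemma}
  \label{lem:lipschitz}
  Let \(0<p<\infty\), let \(g\in\LL^{p}\) be nonnegative, and let \(\kappa\) be a cocycle such that
  \[\abs{\kappa(r,x)}\le L\abs{r}+g(x)+g(x+r)\quad\text{for almost every \((r,x)\).}\]
  Then \(\kappa+\partial b=Su\) for some \(b\in\LL^{p}\) and some Borel function \(u\) with
  \(\abs{u}\le L\).
\end{lemma}

\begin{proof}
  Define
  \[b(x)=\essinf_{s\in\R}\bigl(\kappa(s,x)+g(x+s)+L\abs{s}\bigr).\]
  For almost every \((s,x)\in[0,1]\times X\), we have \(-g(x)\le b(x)\le2L+g(x)+2g(x+s)\).  Fixing
  a typical \(s\) shows that \(b\in\LL^{p}\).  For each \(r\) and almost every \(x\), the cocycle
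  identity yields
  \[\kappa(r,x)+b(x+r)=\essinf_{s\in\R}\bigl(\kappa(s,x)+g(x+s)+L\abs{s-r}\bigr),\]
  which differs from \(b(x)\) by at most \(L\abs{r}\).  Thus the cocycle
  \(\theta=\kappa+\partial b\) satisfies \(\abs{\theta(r)}\le L\abs{r}\).  The functions
  \(u_{n}=n\theta(1/n)\) are bounded by \(L\), and
  \[S_{r}u_{n}=n\int_{r}^{r+1/n}\theta(s)\,ds-n\int_{0}^{1/n}\theta(s)\,ds\]
  is within \(2L/n\) of \(\theta(r)\).  Since \(S_{r}\) is a bounded operator on \(\LL^{2}\), any
  weak limit point \(u\) of \((u_{n})\) in \(\LL^{2}\) satisfies \(\abs{u}\le L\) and
  \(S_{r}u=\theta(r)\) for all \(r\).
\end{proof}

\begin{lemma}
  \label{lem:monotone}
  Let \(0<p<1\), and let \(a\) be a cocycle such that \(r\mapsto a(r,x)\) is nondecreasing for
  almost every \(x\) and \(\int_{0}^{\infty}r^{p-2}\norm{a(r)-r}_{1}\,dr<\infty\).  Then
  \(a+\partial\beta=Sw\) for some \(\beta\in\LL^{p}\) and some density \(w\) of order \(p\) with
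  \(\abs{w-1}\le1/2\).
\end{lemma}

\begin{proof}
  Put \(e(r,x)=a(r,x)-r\) and \(I(x)=\int_{0}^{\infty}s^{p-2}\abs{e(s,x)}\,ds\), so that
  \(I\in\LL^{1}\).  Fix a typical \(x\), and suppose that \(r>0\) and \(E=\abs{e(r,x)}>r/2\).  If
  \(e(r,x)=E\), monotonicity of \(a\) gives \(e(s,x)\ge E/2\) for \(s\in[r,r+E/2]\).  If
  \(e(r,x)=-E\), then \(E\le r\) because \(a(r,x)\ge a(0,x)=0\), and monotonicity gives
  \(e(s,x)\le-E/2\) for \(s\in[r-E/2,r]\).  Either interval has length \(E/2\) and lies in
  \((0,3E]\).  Hence
  \[I(x)\ge(E/2)^{2}(3E)^{p-2}\ge E^{p}/36.\]
  With \(g=(36I)^{1/p}\in\LL^{p}\), we therefore have \(\abs{e(r,x)}\le r/2+g(x)\) for all
  \(r\ge0\).  For \(r<0\), the identity \(e(r,x)=-e(-r,x+r)\) gives
  \(\abs{e(r,x)}\le\abs{r}/2+g(x+r)\).

  By Lemma~\ref{lem:lipschitz}, \(e+\partial\beta=Su\) with \(\beta\in\LL^{p}\) and
  \(\abs{u}\le1/2\).  Set \(w=1+u\).  For \(r\ge0\) we also have \(\abs{S_{r}u}\le r\), so
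  \[\abs{S_{r}w(x)-r}\le\abs{e(r,x)}+\min(\abs{\beta(x)},r)+\min(\abs{\beta(x+r)},r).\]
  In view of~\eqref{eq:min}, \(w\) satisfies~\eqref{eq:order}.  This forces \(\int w\,d\mu=1\),
  since \(\norm{S_{r}w-r}_{1}\ge r\abs{\int w\,d\mu-1}\).
\end{proof}

Given a Borel function \(b:X\to\R\), move each point \(y\) of an orbit to \(y+b(y)\).  The signed
mass that lands between \(x\) and \(x+r\) is
\[a_{b}(r,x)=\int_{\R}\bigl(\1[v+b(x+v)>0]-\1[v+b(x+v)>r]\bigr)\,dv.\]

\begin{lemma}
  \label{lem:displacement}
  Let \(0<p<\infty\) and \(b\in\LL^{p}\).  Then \(a_{b}\) is a cocycle, and
  \(a_{b}+\partial\beta=Sw\) for some \(\beta\in\LL^{p}\) and some density \(w\) of order \(p\) with
  \(\abs{w-1}\le1/2\).
\end{lemma}

\begin{proof}
  For \(r\ge0\), Tonelli's theorem and the invariance of \(\mu\) give
  \[\norm{a_{b}(r)-r}_{1}\le\int_{X}\!\int_{\R}\abs{\1_{(0,r]}(v+b(x))-\1_{(0,r]}(v)}\,dv\,d\mu(x)
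    =2\int_{X}\min(\abs{b},r)\,d\mu.\]
  A translation of the variable \(v\) shows that \(a_{b}(-r,x)=-a_{b}(r,x-r)\), so \(a_{b}\) is
  almost everywhere finite.  The cocycle identity follows by the same translation.  Clearly
  \(a_{b}\) is nondecreasing in \(r\).  If \(p<1\), we conclude by~\eqref{eq:min} and
  Lemma~\ref{lem:monotone}.

  If \(p\ge1\), take \(w=1\) and
  \[\beta(x)=\int_{\R}\bigl(\1[v+b(x+v)>0]-\1[v>0]\bigr)\,dv.\]
  The integrand vanishes outside the set \(\{v:\abs{v}\le\abs{b(x+v)}\}\); let \(J(x)\) be the
  measure of this set.  If \(p'\in(1,\infty]\) is the conjugate exponent and \(\psi\ge0\), then
  \[\int_{X}\psi J\,d\mu=\int_{X}\!\int_{\abs{v}\le\abs{b(x)}}\psi(x-v)\,dv\,d\mu(x)
    \le2\int_{X}\abs{b}\,\psi^{*}\,d\mu\le C_{p}\norm{b}_{p}\norm{\psi}_{p'}.\]
  Thus \(J\in\LL^{p}\), so \(\beta\) is well defined and belongs to \(\LL^{p}\).  Finally,
  \[\beta(x+r)=\int_{\R}\bigl(\1[v+b(x+v)>r]-\1[v>r]\bigr)\,dv,\]
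  whence \(a_{b}(r,x)+\partial\beta(r,x)=r\).
\end{proof}

It is classical that cohomologous time changes are conjugate.  We need a version in which the second
flow need not respect the order of the orbits.

\begin{lemma}
  \label{lem:conjugacy}
  Let \(\F'=(T_{t})\) be a free ergodic flow on \((X,\mu')\), where \(\mu'\) is equivalent to
  \(\mu\), such that \(T_{t}x\in x+\R\) for almost every \((t,x)\).  Suppose that
  \(x+r=T_{\tau(r,x)}x\) for almost every \((r,x)\), and that \(\tau+\partial B=Sw\) for a Borel
  function \(B\) and a density \(w\) with \(\abs{w-1}\le1/2\).  Then \(\Psi x=T_{B(x)}x\) conjugates
  \(\F_{w}\) to \(\F'\).
\end{lemma}

\begin{proof}
  Let \(W_{t}\) be the time maps of \(\F_{w}\).  The hypothesis gives
  \(\Psi(x+r)=T_{S_{r}w(x)}\Psi x\) for almost every \((r,x)\), and \(r\mapsto S_{r}w(x)\) is
  bi-Lipschitz.  Hence the Borel set \(X_{0}\) of points \(x\) such that
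  \[\Psi W_{t}x=T_{t}\Psi x\quad\text{and}\quad T_{t}x\in x+\R\qquad\text{for almost every \(t\)}\]
  is conull.  For a Borel set \(A\) and almost every \(x\), the ergodic theorem gives
  \[\frac1R\int_{0}^{R}\1_{A}(\Psi W_{t}x)\,dt=\frac1R\int_{0}^{R}\1_{A}(T_{t+B(x)}x)\,dt
    \longrightarrow\mu'(A).\]
  Integrating against \(\mu_{w}\), we obtain \(\Psi_{*}\mu_{w}=\mu'\).

  Suppose that \(x,y\in X_{0}\) and \(\Psi x=\Psi y\).  Then \(x\) and \(y\) lie in one
  \(\F'\)-orbit, almost all of which is contained in both \(x+\R\) and \(y+\R\).  So \(y=W_{s}x\)
  for some \(s\).  For almost every \(t\), we have
  \(T_{t}\Psi y=\Psi W_{t+s}x=T_{t+s}\Psi x\), and freeness gives \(s=0\).  Thus \(\Psi\) is
  injective on \(X_{0}\) and is an isomorphism of measure spaces.  The times \(t\) for which
  \(\Psi W_{t}=T_{t}\Psi\) almost everywhere form a conull subgroup, which must be \(\R\).
\end{proof}

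We can now prove the sufficiency of condition~\eqref{eq:order}.

\begin{proposition}
  \label{prop:sufficiency}
  If \(w\) is a density of order \(p\), then \(\fgr{\F_{w}}_{p}\cong\fgr{\F}_{p}\).
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:order}, we may assume that \(p<1\).  Applying Lemma~\ref{lem:monotone} to
  \(a=Sw\) and then Lemma~\ref{lem:conjugacy} to \(\F'=\F_{w}\), we may also assume that
  \(\abs{w-1}\le1/2\).  The orbit metric of \(\F_{w}\) is then within a factor of \(2\) of \(d\).
  It suffices to find an isomorphism \(V:(X,\mu)\to(X,\mu_{w})\) such that
  \begin{equation}
    \label{eq:transport}
    \int_{X}d(x,Vx)^{p}\,d\mu(x)<\infty.
  \end{equation}
  Indeed, for \(T\in\Aut(X,\mu)\), each of \(d(x,Tx)^{p}\) and \(d(Vx,VTx)^{p}\) exceeds the other
  by at most the integrable function \(d(x,Vx)^{p}+d(Tx,VTx)^{p}\).  So \(T\in\fgr{\F}_{p}\) if and
  only if \(VTV^{-1}\in\fgr{\F_{w}}_{p}\).

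  We first construct a coupling.  For \(n\ge0\), put \(w_{n}=2^{-n}S_{2^{n}}w\) and
  \(z_{n}=w_{n}-1\).  Then \(\abs{z_{n}}\le1/2\), and \(\sum_{n}2^{np}\norm{z_{n}}_{1}<\infty\) by
  Lemma~\ref{lem:order}.  Let \(\eta\) be a random point with law \(\mu_{w}\), and let
  \(\xi_{0}=\eta-s\), where \(s\) is independent of \(\eta\) and uniform in \([0,1]\).  The law of
  \(\xi_{0}\) has density \(w_{0}\).  Continue as a Markov chain: given \(\xi_{n}=x\), let
  \[\xi_{n+1}=
    \begin{cases}
      x-2^{n}&\text{with probability }z_{n}^{+}(x)/(2w_{n}(x)),\\
      x+2^{n}&\text{with probability }z_{n}^{-}(x+2^{n})/(2w_{n}(x)),\\
      x&\text{otherwise.}
    \end{cases}
  \]
  Here \(z_{n}^{\pm}\) are the positive and negative parts of \(z_{n}\), and each of the two
  probabilities is at most \(1/2\).  If \(\xi_{n}\) has density \(w_{n}\), then \(\xi_{n+1}\) has
  density
  \[w_{n}(x)+\tfrac12\bigl(z_{n}(x+2^{n})-z_{n}(x)\bigr)=w_{n+1}(x),\]
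  and \(\mathbb{P}(\xi_{n+1}\ne\xi_{n})=\norm{z_{n}}_{1}/2\).  By the Borel--Cantelli lemma, the
  chain is almost surely eventually constant.  Its final value \(\xi\) has law \(\mu\), because
  \(w_{n}\to1\) in \(\LL^{1}\).  Since \(d^{p}\) satisfies the triangle inequality,
  \[\mathbb{E}\,d(\xi,\eta)^{p}\le1+\sum_{n\ge0}2^{np}\norm{z_{n}}_{1}<\infty.\]

  It remains to replace the coupling by a map.  Represent \(\F\) as a flow under a function
  \(\phi\) over a transformation \(\sigma\) preserving a finite measure \(\nu\) on a cross-section
  \(\mathcal{C}\)~\cite{Amb}.  After thinning the cross-section and subdividing its gaps, we may
  take \(1\le\phi\le2\).  Thus \(X\) is the disjoint union of the tiles \(c+[0,\phi(c))\),
  \(c\in\mathcal{C}\), and \(\mu\) is given by \(\nu\otimes\lambda\).  Let \(\pi:X\to\mathcal{C}\) be
  the projection, and define a random integer \(\zeta\) by \(\pi\eta=\sigma^{\zeta}\pi\xi\).  As
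  \(\abs{\zeta}\le d(\xi,\eta)+1\), we have \(\mathbb{E}\abs{\zeta}^{p}<\infty\).  Let \(\phi_{j}\)
  be the derivative with respect to \(\nu\) of the measure
  \(A\mapsto\mathbb{P}(\pi\xi\in A,\ \zeta=j)\).  Computing the laws of \(\pi\xi\) and \(\pi\eta\),
  we get, for almost every \(c\),
  \[\sum_{j\in\Z}\phi_{j}(c)=\phi(c),\qquad\sum_{j\in\Z}\phi_{j}(\sigma^{-j}c)=S_{\phi(c)}w(c).\]
  List the integers as \(0,1,-1,2,\dots\), and cut the tile over \(c\) into consecutive half-open
  intervals in two ways: into intervals \(I_{j}(c)\) of length \(\phi_{j}(c)\), and into intervals
  \(I'_{j}(c)\) on which \(w\) has integral \(\phi_{j}(\sigma^{-j}c)\).  Let \(V\) map \(I_{j}(c)\)
  onto \(I'_{j}(\sigma^{j}c)\) by the increasing bijection that takes \(\lambda\) to \(w\lambda\).
  Then \(V\) is an isomorphism from \((X,\mu)\) to \((X,\mu_{w})\).  The set
  \(\bigcup_{c}I_{j}(c)\) has measure \(\mathbb{P}(\zeta=j)\), and \(d(x,Vx)\le2(\abs{j}+1)\) on it.
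  This proves~\eqref{eq:transport}.
\end{proof}

\section{Belinskaya's theorem for \texorpdfstring{\(\LL^{p}\)}{Lp} full groups}
\label{sec:belinskaya}

Let \(\F\) and \(\F'=(T_{t})\) be free ergodic flows on \((X,\mu)\), each contained in the full group
of the other.  We keep the additive notation for \(\F\) and write \(d'\), \(M'\), \(S'\), and
\(\partial'\) for the objects attached to \(\F'\).  The relations
\[T_{t}x=x+\rho(t,x),\qquad x+r=T_{\tau(r,x)}x\]
define a cocycle \(\rho\) over \(\F'\) and a cocycle \(\tau\) over \(\F\).

We first match the orbit measures, as in~\cite{LMS,Slu}.  For \(T\in\fgr{\F}\), the map
\(T\times\mathrm{id}\) preserves \(M\), since \((x,r)\mapsto(Tx,r-\rho_{T}(x))\) preserves
\(\mu\otimes\lambda\).  By symmetry, so does \(\mathrm{id}\times T\).  Applied to \(\F'\), this shows
that \(M'\) is invariant under the time maps of \(\F\) in each coordinate.  By Fubini's theorem,
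\(M'\) is concentrated on \(\eqr\).  We may thus regard it as a \(\sigma\)-finite measure on
\(X\times\R\), invariant under \((x,r)\mapsto(x,r+s)\) and \((x,r)\mapsto(x+s,r)\).  The first
invariance gives \(M'=\nu\otimes\lambda\) for a \(\sigma\)-finite measure \(\nu\), and the second
shows that \(\nu\) is \(\F\)-invariant.  Since \(\nu\ll\mu\), ergodicity yields \(M'=cM\) for a
constant \(c>0\).

Replacing \(\F\) by \(\F\circ m_{\alpha}\) divides \(M\) by \(\abs{\alpha}\), divides \(\rho\) by
\(\alpha\), and does not change the groups \(\fgr{\F}_{p}\).  We may therefore arrange that
\(M=M'\), in which case we call the pair \emph{normalized}.  For a normalized pair and almost every
\(x\), the map \(t\mapsto\rho(t,x)\) pushes \(\lambda\) forward to \(\lambda\).  Together with the
ergodic theorem, this shows that if \(\mu(Y)>0\), then for almost every \(x\)
\begin{equation}
  \label{eq:growth}
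  \liminf_{R\to\infty}\frac1R\esssup\bigl\{\abs{\rho(t,x)}:0\le t\le R,\ T_{t}x\in Y\bigr\}
  \ge\frac{\mu(Y)}{2}>0.
\end{equation}

\begin{lemma}
  \label{lem:inclusion}
  Suppose that the pair is normalized and \(\fgr{\F'}_{q}\le\fgr{\F}_{p}\).  Then \(q\ge p\).  If
  \(q=p\), there are \(L\ge1\) and a nonnegative \(g\in\LL^{p}\) such that
  \[d(x,y)\le Ld'(x,y)+g(x)+g(y)\quad\text{for \(M\)-almost every \((x,y)\),}\]
  and \(\rho+\partial'b=S'u\) for some \(b\in\LL^{p}\) and some \(u\) with \(\abs{u}\le L\).
\end{lemma}

\begin{proof}
  Corollary~\ref{cor:comparison}, applied to \(\F'\) with \(k=d^{p}\) and \(\ell=1+(d')^{q}\), gives
  \[\abs{\rho(t,x)}^{p}\le C(1+\abs{t}^{q})+f(x)+f(T_{t}x)\quad\text{for almost every \((t,x)\),}\]
  where \(f\in\LL^{1}\).  For \(Y=\{f\le K\}\) with \(K\) large, the essential supremum
  in~\eqref{eq:growth} is \(O(R^{q/p})\), so \(q\ge p\).  If \(q=p\), taking \(p\)-th roots gives
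  the stated inequality, with \(g\) a multiple of \((1+f)^{1/p}\).  The last assertion is
  Lemma~\ref{lem:lipschitz} for \(\F'\).
\end{proof}

The following proposition is where half-orbits enter.

\begin{proposition}
  \label{prop:index}
  Suppose that the pair is normalized and \(\rho+\partial'b=S'u\), where \(b\in\LL^{p}\) and
  \(u\in\LL^{1}\).  Put
  \[h_{x}(t)=b(x)+S'_{t}u(x),\qquad Z(x)=\sup\{\abs{t}:h_{x}(t)=0\}.\]
  For almost every \(x\), the zero set of \(h_{x}\) is compact and nonempty.  After reversing \(\F\)
  if necessary, there are a density \(w\) of order \(p\) and a Borel function \(B\) such that
  \(x\mapsto T_{B(x)}x\) conjugates \(\F_{w}\) to \(\F'\).  If \(Z\in\LL^{p}\), we may take
  \(B\in\LL^{p}\).
\end{proposition}

\begin{proof}
  By hypothesis,
  \begin{equation}
    \label{eq:h}
    h_{x}(t)=\rho(t,x)+b(T_{t}x)\quad\text{for almost every \((t,x)\).}
  \end{equation}
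  For almost every \(x\), the function \(h_{x}\) is continuous and \(h_{x}(t)/t\to\int u\,d\mu\) as
  \(t\to\pm\infty\).  If this limit were \(0\), then~\eqref{eq:h} would contradict~\eqref{eq:growth}
  for \(Y=\{\abs{b}\le K\}\) with \(K\) large.  Reversing \(\F\) changes the signs of \(\rho\),
  \(b\), and \(u\) and does not affect \(Z\), so we may assume that \(\int u\,d\mu>0\).  Then
  \(h_{x}(t)\to\pm\infty\) as \(t\to\pm\infty\), which proves the claim about the zero set.

  The sets \(\{h_{x}>0\}\) and \((0,\infty)\) agree outside \([-Z(x),Z(x)]\).  Their relative
  measure
  \[\iota(x)=\int_{\R}\bigl(\1[t>0]-\1[h_{x}(t)>0]\bigr)\,dt\]
  therefore satisfies \(\abs{\iota}\le Z\).  For \(M\)-almost every \((x,y)\), we can write
  \(y=x+r=T_{s}x\), and~\eqref{eq:h} gives \(h_{x}(s)=r+b(y)\).  Hence
  \[h_{y}(t)=b(y)+h_{x}(s+t)-h_{x}(s)=h_{x}(s+t)-r\quad\text{for all \(t\).}\]
  It follows that \(\iota(y)=\int_{\R}(\1[t>s]-\1[h_{x}(t)>r])\,dt\), and so
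  \[s+\iota(y)-\iota(x)=\int_{\R}\bigl(\1[h_{x}(t)>0]-\1[h_{x}(t)>r]\bigr)\,dt.\]
  The substitution \(v=\rho(t,x)\) preserves \(\lambda\), and by~\eqref{eq:h} it turns \(h_{x}(t)\)
  into \(v+b(x+v)\).  The last integral is thus \(a_{b}(r,x)\).  Since \(s=\tau(r,x)\), we have
  shown that
  \[\tau+\partial\iota=a_{b}.\]
  Let \(\beta\) and \(w\) be given by Lemma~\ref{lem:displacement}, and put \(B=\iota+\beta\).  Then
  \(\tau+\partial B=Sw\) and \(\abs{B}\le Z+\abs{\beta}\).  Lemma~\ref{lem:conjugacy} completes the
  proof.
\end{proof}

\begin{theorem}
  \label{thm:one-sided}
  Let \(0<p<\infty\), and let \(\F\) and \(\F'=(T_{t})_{t\in\R}\) be free ergodic
  measure-preserving flows on \((X,\mu)\), each contained in the full group of the other.  Suppose
  that for some \(b\in\LL^{p}\) the function \(\rho_{T_{t}}+b\circ T_{t}-b\) is integrable for every
  \(t\).  Then \(\F'\) is conjugate to a time change of order \(p\) of \(\F\circ m_{\alpha}\) for
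  some \(\alpha\in\R^{*}\).  Such a function \(b\) exists whenever
  \(\fgr{\F'}_{p}\le\fgr{\F}_{p}\).
\end{theorem}

\begin{proof}
  Rescale \(\F\) so that the pair is normalized.  The last assertion follows from
  Lemma~\ref{lem:inclusion}.  For the first, we may assume that \(p\le1\), since
  \(\LL^{p}\subseteq\LL^{1}\) for \(p>1\) and all orders \(p\ge1\) have the same meaning.

  Let \(\theta=\rho+\partial'b\).  The function \(t\mapsto\norm{\theta(t)}_{1}\) is finite,
  measurable, even, and subadditive.  As in~\cite{Slu}, it is locally bounded: it is bounded on some
  set \(E\) of positive measure, hence on \(E-E\), which is a neighborhood of \(0\) by Steinhaus's
  theorem.  Thus \(b_{1}=\int_{0}^{1}\theta(s)\,ds\) belongs to \(\LL^{1}\subseteq\LL^{p}\).  With
  \(u=\theta(1)\in\LL^{1}\), the cocycle identity gives
  \[\theta(t)+\partial'b_{1}(t)=\int_{t}^{t+1}\theta(s)\,ds-\int_{0}^{1}\theta(s)\,ds
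    =\int_{0}^{t}\bigl(\theta(s+1)-\theta(s)\bigr)\,ds=S'_{t}u.\]
  Now apply Proposition~\ref{prop:index} to \(b+b_{1}\) and \(u\).
\end{proof}

To pass to abstract isomorphisms, we use Fremlin's reconstruction theorem~\cite[384D]{Fre}.  A
subgroup of \(\Aut(X,\mu)\) \emph{has many involutions} if every set of positive measure contains the
support of one of its elements of order two.  By that theorem, any isomorphism between two such
groups is conjugation by a unique nonsingular isomorphism of the underlying spaces.

The groups \(\fgr{\F}_{p}\) have many involutions.  Indeed, if \(\mu(A)>0\), then
\(\mu(A\cap(A-r))>0\) for small \(r\ne0\), and we can exchange a subset \(B\) of this intersection
with \(B+r\).  Hence an isomorphism \(\fgr{\F_{1}}_{p}\to\fgr{\F_{2}}_{q}\), where \(\F_{i}\) acts on
\((X_{i},\mu_{i})\), is conjugation by a nonsingular isomorphism \(\Theta:X_{1}\to X_{2}\).  The
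measure \(\Theta_{*}\mu_{1}\) is \(\F_{2}\)-invariant and equivalent to \(\mu_{2}\), so it equals
\(\mu_{2}\) by ergodicity.  Put \(\F'=\F_{2}\) and \(\F=\Theta(\F_{1}\circ m_{\alpha})\Theta^{-1}\).
Then
\begin{equation}
  \label{eq:equal}
  \fgr{\F}_{p}=\fgr{\F'}_{q}.
\end{equation}
In particular, each flow lies in the full group of the other, and we choose \(\alpha\) so that the
pair is normalized.

\begin{theorem}
  \label{thm:classification}
  Let \(\F_{1}\) and \(\F_{2}\) be free ergodic measure-preserving flows, and let
  \(0<p,q<\infty\).  The groups \(\fgr{\F_{1}}_{p}\) and \(\fgr{\F_{2}}_{q}\) are abstractly
  isomorphic if and only if \(p=q\) and \(\F_{2}\) is conjugate to a time change of order \(p\) of
  \(\F_{1}\circ m_{\alpha}\) for some \(\alpha\in\R^{*}\).
\end{theorem}

\begin{proof}
  Given an isomorphism, apply Lemma~\ref{lem:inclusion} to both inclusions in~\eqref{eq:equal}.
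  This gives \(p=q\), and Theorem~\ref{thm:one-sided} provides the time change.  The converse
  follows from Proposition~\ref{prop:sufficiency}, because
  \(\fgr{\F_{1}\circ m_{\alpha}}_{p}=\fgr{\F_{1}}_{p}\).
\end{proof}

\begin{remark}
  \label{rem:transformations}
  Section~\ref{sec:comparison} applies without change to an aperiodic transformation, with counting
  measure on \(\Z\setminus\{0\}\) in place of \(\lambda\).  Suppose that two aperiodic ergodic
  transformations have isomorphic \(\LL^{p}\) full groups.  By reconstruction, we may assume that
  the groups are equal.  Their orbit metrics then satisfy
  \(d_{1}(x,y)^{p}\le Cd_{2}(x,y)^{p}+f(x)+f(y)\) with \(f\in\LL^{1}\), and likewise with the
  indices exchanged.  The orbit metrics of the suspension flows on \(X\times[0,1)\) differ from
  \(d_{1}\) and \(d_{2}\) by at most \(1\), so these flows have the same \(\LL^{p}\) full group.  By
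  Theorem~\ref{thm:classification}, the transformations are flip Kakutani equivalent.  For
  \(p<1/2\), on the other hand, \(\LL^{p}\) orbit equivalence does not preserve loose
  Bernoullicity~\cite{Cor}.  In that range, the two notions compared in~\cite[Sec.~2.2]{CJLT} are
  therefore different.
\end{remark}

Using both inclusions in~\eqref{eq:equal}, we can also control the size of the conjugacy.

\begin{theorem}
  \label{thm:isomorphisms}
  Let \(1\le p<\infty\), and let \(\F_{1}\) and \(\F_{2}\) be free ergodic measure-preserving flows.
  Every isomorphism \(\fgr{\F_{1}}_{p}\to\fgr{\F_{2}}_{p}\) has the form
  \(T\mapsto VQTQ^{-1}V^{-1}\), where \(V\in\fgr{\F_{2}}_{p}\) and \(Q\) conjugates some
  \(\F_{1}\circ m_{\alpha}\) to \(\F_{2}\).  Moreover,
  \(\Out(\fgr{\F_{1}}_{p})\cong\Sim(\F_{1})/\F_{1}\).
\end{theorem}

\begin{proof}
  Let \(\Theta\), \(\F\), and \(\F'\) be as in~\eqref{eq:equal}, and write \(\mu=\mu_{2}\).
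  Applying Lemma~\ref{lem:inclusion} in both directions, we obtain \(L\ge1\), functions
  \(b,g\in\LL^{p}\) with \(g\ge0\), and \(u\) with \(\abs{u}\le L\), such that
  \(\rho+\partial'b=S'u\) and
  \begin{equation}
    \label{eq:reverse}
    \abs{t}\le L\abs{\rho(t,x)}+g(x)+g(T_{t}x)\quad\text{for almost every \((t,x)\).}
  \end{equation}
  We claim that the function \(Z\) of Proposition~\ref{prop:index} lies in \(\LL^{p}\).  Put
  \(\varepsilon=1/(4L^{2})\) and \(g_{1}=L\abs{b}+g\).  Fix a typical \(x\) with \(Z(x)>0\) and a
  zero \(t_{0}\) of \(h_{x}\) with \(\abs{t_{0}}=Z(x)\).  Let \(I\) be the subinterval of
  \([-Z(x),Z(x)]\) of length \(\varepsilon Z(x)\) that has \(t_{0}\) as an endpoint.  For \(t\in I\),
  we have \(\abs{t}\ge\frac34Z(x)\) and \(\abs{h_{x}(t)}\le L\varepsilon Z(x)\).  By~\eqref{eq:h}
  and~\eqref{eq:reverse},
  \[\tfrac34Z(x)\le\tfrac14Z(x)+g(x)+g_{1}(T_{t}x)\quad\text{for almost every \(t\in I\).}\]
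  If \(Z(x)>4R\) and \(g(x)\le R\), it follows that \(g_{1}(T_{t}x)>R\) for almost every \(t\in I\).
  The maximal function of \(\1[g_{1}>R]\) with respect to \(\F'\) is then at least
  \(\varepsilon/2\) at \(x\).  By the weak type inequality,
  \[\mu(Z>4R)\le\mu(g>R)+C\mu(g_{1}>R)\]
  for all \(R>0\), with \(C\) independent of \(R\).  This proves the claim.

  Since \(p\ge1\), the density in Proposition~\ref{prop:index} is \(w=1\).  We thus obtain
  \(\Psi\in\fgr{\F'}_{p}\) that conjugates \(\F\) or its reversal to \(\F'\).  Then \(\Theta=VQ\),
  where \(V=\Psi^{-1}\) and \(Q=\Psi\Theta\) are as required.

  Taking \(\F_{2}=\F_{1}\), we see that the natural homomorphism
  \(\Sim(\F_{1})\to\Out(\fgr{\F_{1}}_{p})\) is onto.  By uniqueness in Fremlin's theorem, its kernel
  is \(\Sim(\F_{1})\cap\fgr{\F_{1}}_{p}\), which contains the time maps.  Conversely, let \(Q\) be
  in the kernel.  Writing \(\F_{1}\) additively, we have \(Q(x+r)=Qx+\gamma r\) for some
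  \(\gamma\in\R^{*}\), that is,
  \[\rho_{Q}(x+r)=\rho_{Q}(x)+(\gamma-1)r.\]
  The functions \(\rho_{Q}(x+r)\) and \(\rho_{Q}(x)\) have the same distribution, so \(\gamma=1\).
  By ergodicity, \(\rho_{Q}\) is constant, and \(Q\) is a time map.
\end{proof}

\section{Dependence on the exponent}
\label{sec:exponents}

A classical example already separates \(p<1\) from \(p=1\).  The flow under the function
\(x\mapsto x+1/2\) over the golden mean rotation of \([0,1)\) is weakly mixing~\cite{vN}.  It is a
time change of the suspension of that rotation, and \(\norm{S_{r}w-r}_{\infty}=O(\log r)\) by the
Denjoy--Koksma inequality.  Thus a weakly mixing flow and a linear flow on the torus have isomorphic
\(\LL^{p}\) full groups for every \(p<1\).

To separate the exponents below \(1\) from one another, we need a flow with few Kakutani
self-equivalences.  Let \(\Gamma\) be a cocompact lattice in \(\mathrm{PSL}_{2}(\R)\), and let
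\(\HH\) be the Cartesian square of the horocycle flow on \(\mathrm{PSL}_{2}(\R)/\Gamma\), with its
Haar probability measure \(\mu\).  The flows \(\HH\circ m_{\alpha}\) are free, ergodic, and unipotent.
Their generators have nonzero components in both simple factors, so they are outside the exceptional
case~(A1) of the theorem of Lindenstrauss and Wei~\cite[Thm.~1.1]{LW}.  That theorem then asserts
that every even Kakutani equivalence between two of them is cohomologous to an isomorphism.  In our
notation:
\begin{equation}
  \label{eq:LW}
  \parbox{0.8\textwidth}{if \(v\) is a density and \(\HH_{v}\) is conjugate to some
    \(\HH\circ m_{\alpha}\), then \(S_{r}v(x)-r=\partial B(r,x)\) for a measurable function \(B\).}
\end{equation}

\begin{theorem}
  \label{thm:exponents}
  For free ergodic measure-preserving flows \(\F_{1}\) and \(\F_{2}\), the set of \(p\) with
  \(\fgr{\F_{1}}_{p}\cong\fgr{\F_{2}}_{p}\) is either \((0,\infty)\) or an initial segment of
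  \((0,1)\).  Every initial segment of \((0,1)\) occurs for a pair in which \(\F_{2}\) is a time
  change of \(\F_{1}\).
\end{theorem}

\begin{proof}
  A density of order \(p\) has every smaller order, and for \(p\ge1\) it is constant.  The first
  assertion therefore follows from Theorem~\ref{thm:classification}.

  Let \(P\) be an initial segment of \((0,1)\).  Put \(R_{n}=2^{n^{3}}\) and
  \[\varepsilon_{n}=
    \begin{cases}
      2^{n^{2}}R_{n}^{-p_{0}}&\text{if \(P=(0,p_{0})\) with \(0<p_{0}\le1\),}\\
      2^{-n^{2}}R_{n}^{-p_{0}}&\text{if \(P=(0,p_{0}]\) with \(0\le p_{0}<1\).}
    \end{cases}
  \]
  Then \(\sum_{n}\varepsilon_{n}R_{n}^{p}<\infty\) for \(p\in P\), while
  \(\varepsilon_{n}R_{n}^{p}\to\infty\) for all other \(p>0\).  Moreover,
  \begin{equation}
    \label{eq:ratios}
    \frac{\varepsilon_{n+1}}{\varepsilon_{n}}\to0\qquad\text{and}\qquad
    \frac{\varepsilon_{n+1}R_{n+1}}{\varepsilon_{n}R_{n}}\to\infty.
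  \end{equation}
  Choose a cross-section of \(\HH\) with gaps in \([R_{n},2R_{n}]\), and let \(u_{n}\) equal \(1\) on
  the first half of each gap and \(-1\) on the second half.  Then \(\int u_{n}\,d\mu=0\) and
  \(\abs{S_{r}u_{n}}\le\min(r,R_{n})\) for \(r\ge0\).  For \(t_{n}=R_{n}/4\), we have
  \(\abs{S_{t_{n}}u_{n}}=t_{n}\) on a set \(Y_{n}\) of measure at least \(1/2\).  Fix \(n_{0}\) with
  \(\sum_{n\ge n_{0}}\varepsilon_{n}\le1/2\), and define the density
  \[w=1+\sum_{n\ge n_{0}}\varepsilon_{n}u_{n}.\]
  By~\eqref{eq:min}, \(w\) has order \(p\) for every \(p\in P\), so
  \(\fgr{\HH}_{p}\cong\fgr{\HH_{w}}_{p}\) for these \(p\).  On the other hand, \eqref{eq:ratios}
  shows that for large \(n\) and \(x\in Y_{n}\),
  \begin{equation}
    \label{eq:deviation}
    \abs{S_{t_{n}}w(x)-t_{n}}\ge\varepsilon_{n}t_{n}-\sum_{n_{0}\le i<n}\varepsilon_{i}R_{i}
    -t_{n}\sum_{i>n}\varepsilon_{i}\ge\frac{\varepsilon_{n}t_{n}}{2}.
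  \end{equation}

  Suppose that \(\fgr{\HH}_{p}\cong\fgr{\HH_{w}}_{p}\) for some \(p\notin P\).  By the first
  assertion, we may assume that \(p\le1\).  Time changes commute with rescaling, and rescaling does
  not affect their order.  Theorem~\ref{thm:classification} therefore gives a density \(v\) for
  \(\mu_{w}\), of order \(p\) over \(\HH_{w}\), such that \((\HH_{w})_{v}=\HH_{wv}\) is conjugate to
  a rescaling of \(\HH\).  By~\eqref{eq:LW}, \(S_{r}(wv)(x)-r=\partial B(r,x)\) for some \(B\).

  Let \(W_{t}x=x+r(t,x)\) be the time maps of \(\HH_{w}\), so that \(S_{r(t,x)}w(x)=t\), and write
  \(S^{w}\) for integrals along \(\HH_{w}\).  Substituting \(r=r(t,x)\) gives an equality of
  cocycles over \(\HH_{w}\):
  \[S^{w}_{t}v(x)-r(t,x)=B(W_{t}x)-B(x).\]
  Since \(w\le3/2\), for each \(t\) and almost every \(x\) we get
  \[\abs{S_{t}w(x)-t}\le\tfrac32\abs{t-r(t,x)}
    \le\tfrac32\bigl(\abs{S^{w}_{t}v(x)-t}+\abs{B(W_{t}x)}+\abs{B(x)}\bigr).\]
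  By Lemma~\ref{lem:order}, the functions \(t^{p-1}(S^{w}_{t}v-t)\) are bounded in
  \(\LL^{1}(\mu_{w})\).  The distribution of \(B\circ W_{t}\) under \(\mu_{w}\) does not depend on
  \(t\), and \(\mu\le2\mu_{w}\).  Hence there is \(K\) such that
  \[\mu\bigl(t^{p-1}\abs{S_{t}w-t}>K\bigr)<1/2\quad\text{for all \(t\ge1\).}\]
  This contradicts~\eqref{eq:deviation}, because \(\varepsilon_{n}t_{n}^{p}\to\infty\).
\end{proof}

\end{document}
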